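\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cp}{\rtimes_{r}\Gamma}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\aut}{\operatorname{Aut}}

\title{Intermediate $C^*$-algebras of crossed products beyond central freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

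\begin{document}

\begin{abstract}
Let a countable group $\G$ with the approximation property act on a nondegenerate inclusion $A\subseteq B$ of separable $C^*$-algebras. We give two freeness conditions, each of which forces all $C^*$-algebras between $A\cp$ and $B\cp$ to be crossed products. The first is strictly weaker than Suzuki's central $\G$-freeness and than the hypothesis of Amrutam, Hirshberg and Seth. The second concerns the restrictions to $A$ of representations of $B$. When $B$ is liminal, or when $B$ is of type I and $\G$ is finite, we obtain a necessary and sufficient condition for the splitting to hold after tensoring $B$ with any separable unital $\G$-$C^*$-algebra. We show that this criterion fails for actions of $\bZ$ on general type I algebras.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\alpha$ is an action of a discrete group $\G$ on a $C^*$-algebra $B$, and that $A\subseteq B$ is an invariant $C^*$-subalgebra. Each invariant subalgebra $B_1$ between $A$ and $B$ gives an algebra $B_1\cp$ between the reduced crossed products $A\cp$ and $B\cp$. We say that an intermediate $C^*$-algebra $A\cp\subseteq C\subseteq B\cp$ \emph{splits} if it arises in this way. Our aim is to determine how much freeness is needed for all intermediate algebras to split.

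For groups with the approximation property, Suzuki \cite{Suz} proved splitting for extensions of free actions on locally compact spaces and, more generally, for centrally $\G$-free inclusions; see also \cite{Suz24}. In the commutative case, Ochi \cite{Och} allowed nontrivial stabilizers at points over which the extension is one-to-one. Amrutam, Hirshberg and Seth \cite[Theorem~1.1]{AHS} proved splitting under two assumptions on the invariant corners of $B^{**}$ with separable predual: central freeness of the action on the corresponding corner of $A^{**}$, and equality of two relative commutants in its ultrapower. Kennedy and Ursu \cite{KU} found an essentially optimal freeness condition for the related inclusion $A\subseteq A\cp$. There are also splitting theorems for non-free actions, which use special features of the group and which we do not subsume; see for instance \cite{A21,AL,AKP}.

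Here is our main result. The terms in its two hypotheses are defined in Section~\ref{sec:prelim}. For a representation $\pi$ of $B$, the set $Y_\pi\subseteq\Prim(A)$ consists of the atoms of the spectral measure of $\pi|_A$.

\begin{theorem}\label{thm:main}
Let $\alpha\colon\G\to\aut(B)$ be an action of a countable discrete group on a separable $C^*$-algebra, and let $A\subseteq B$ be an invariant $C^*$-subalgebra which contains an approximate identity for $B$. Assume one of the following.
\begin{enumerate}
\item The inclusion is locally centrally $\G$-free.
\item The inclusion branches discretely, and for any irreducible representations $\pi,\sigma$ of $B$ there is at most one $g\in\G$ with $Y_\pi\cap gY_\sigma\neq\emptyset$.
\end{enumerate}
Then every $C^*$-algebra $C$ with $A\subseteq C\subseteq B\cp$ contains all Fourier terms of its elements. If moreover $\G$ has the approximation property (AP) and $A\cp\subseteq C$, then $C=(C\cap B)\cp$.
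\end{theorem}

Discrete branching is automatic when $B$ is liminal. In this and several other cases, Theorem~\ref{thm:main} leads to an exact criterion. No freeness is needed when $A=B$, so a converse has to allow some enlargement of $B$. We use minimal tensor products with the diagonal action.

\begin{theorem}\label{thm:iff}
Let $\G$, $\alpha$ and $A\subseteq B$ be as in the first sentence of Theorem~\ref{thm:main}, and let $\G$ have the AP. Suppose that either
\begin{enumerate}
\item[(a)] $A$ is of type I and the inclusion branches discretely (for instance, $B$ is liminal), or
\item[(b)] $B$ is of type I and $\G$ is finite.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] For any irreducible representations $\pi,\sigma$ of $B$ there is at most one $g\in\G$ for which $\pi|_A$ and $(\sigma\circ\alpha_g)|_A$ are not disjoint.
\item[(ii)] For every separable unital $\G$-$C^*$-algebra $D$, every intermediate $C^*$-algebra of $A\cp\subseteq(B\otimes D)\cp$ splits.
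\end{enumerate}
\end{theorem}

The natural guess that (i) is sufficient for all type I algebras $B$ is false, already for $\G=\bZ$ and commutative $A$ (Example~\ref{ex:circle}). We do not have a characterization for arbitrary inclusions.

We now compare Theorem~\ref{thm:main} with \cite{Suz} and \cite{AHS}. By Proposition~\ref{prop:hierarchy},
\[
\text{hypotheses of \cite[Theorem~1.1]{AHS}}\ \Longrightarrow\ \text{centrally $\G$-free}\ \Longrightarrow\ \text{hypothesis (1)}.
\]
Thus Theorem~\ref{thm:main} contains the main theorem of \cite{AHS} and the separable case of \cite[Theorem~4.5]{Suz}. The second implication cannot be reversed, and neither of (1) and (2) implies the other (Examples~\ref{ex:rotation} and~\ref{ex:circle}). The proofs in \cite{Suz,AHS} approximate the conditional expectation $\E(x)$ by sums $\sum a_i^*xa_i$ with $a_i\in A$, so they apply to every closed $A$-bimodule. No argument of this kind can prove Theorem~\ref{thm:main}. In Example~\ref{ex:circle} we give an inclusion satisfying (1) for which some closed self-adjoint $A\cp$-bimodule containing $A\cp$ is not invariant under $\E$.

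As in \cite{Suz,AHS}, the approximation property of Haagerup and Kraus \cite{HK} is used only to recover an element from its Fourier terms. Some assumption on $\G$ is necessary for this step \cite[Proposition~2.7]{Suz}. We do not address the question, raised in \cite{Suz24}, of whether exactness suffices.

The idea of working in von Neumann algebras and returning to the norm topology at the end is taken from \cite{AHS}. Under hypothesis (1), we make this return through the factorial Stone--Weierstrass theorem of Longo \cite{Lon} and Popa \cite{Pop}, so that only sums of two factor representations have to be examined. Under hypothesis (2), we use the nonlinear expressions $x^*ax$ to build, inside the weak closure of $C$, an abelian algebra adapted to $x$. Its projections cut $x$ into pieces supported on graphs, in the manner familiar from the work of Feldman and Moore \cite{FM}. Freeness makes each piece homogeneous, and the pieces of a given degree add up to the corresponding Fourier term.

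Section~\ref{sec:prelim} contains the definitions and the results we quote. The von Neumann algebraic statements are proved in Section~\ref{sec:vn}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:structure}. Section~\ref{sec:examples} gives examples. In Section~\ref{sec:relative} we prove Theorem~\ref{thm:iff} and examine its limits.

\section{Preliminaries}\label{sec:prelim}

From now on $\G$ is countable, $B$ is a separable $C^*$-algebra with an action $\alpha$ of $\G$, and $A\subseteq B$ is an invariant $C^*$-subalgebra containing an approximate identity for $B$. Representations are nondegenerate and act on separable Hilbert spaces. We use \cite{Dix} for basic representation theory, including direct integrals.

\subsection{Crossed products}
Let $\lambda_g$ be the canonical unitaries in the multiplier algebra of $B\cp$, and let $\E\colon B\cp\to B$ be the canonical conditional expectation. The \emph{Fourier terms} of $x\in B\cp$ are
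\[
x_g=\E(x\lambda_g^*)\lambda_g=\lambda_gc_g,\qquad\text{where } c_g=\E(\lambda_g^*x).
\]
The series $\sum_gc_g^*c_g$ converges in norm to $\E(x^*x)$, and $x-x_g$ lies in the closed span of the spaces $B\lambda_h$ with $h\ne g$. Given a representation $\Pi$ of $B\cp$, we write $u_g=\Pi(\lambda_g)$.

\begin{prop}[{\cite[Proposition~3.4]{Suz17}}]\label{prop:AP}
Suppose that $\G$ has the AP and that $B_1\subseteq B$ is an invariant $C^*$-subalgebra. If $x\in B\cp$ and $\E(x\lambda_g^*)\in B_1$ for all $g\in\G$, then $x\in B_1\cp$.
\end{prop}

\subsection{Central freeness in a representation}
Let $\ell^2(A)_1$ be the set of sequences $\xi=(\xi_n)$ in $A$ such that $\sum\xi_n^*\xi_n$ converges in norm to a contraction. We write $\xi^*y\eta=\sum_n\xi_n^*y\eta_n$, and let $\G$ act entrywise. Following \cite[Definition~4.1]{Suz}, the inclusion $A\subseteq B$ is \emph{centrally $\G$-free} if for all $b,c\in B$, $g\ne e$ and $\varepsilon>0$ there is $\xi\in\ell^2(A)_1$ with
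\[
\|\xi^*b\xi-b\|<\varepsilon\qquad\text{and}\qquad\|\xi^*c\,\alpha_g(\xi)\|<\varepsilon .
\]

\begin{definition}\label{def:local}
The inclusion is \emph{centrally $\G$-free in a representation $\rho$} of $B$ if for every $b\in B$ there is a net $(\xi_i)$ in $\ell^2(A)_1$ such that
\[
\rho(\xi_i^*b\xi_i)\to\rho(b)\qquad\text{and}\qquad\rho(\xi_i^*c\,\alpha_g(\xi_i))\to0\quad(c\in B,\ g\neq e)
\]
in the weak operator topology. It is \emph{locally centrally $\G$-free} if it is centrally $\G$-free in $(\Pi_1\oplus\Pi_2)|_B$ for any two factor representations $\Pi_1,\Pi_2$ of $B\cp$.
\end{definition}

\begin{prop}\label{prop:hierarchy}
An inclusion satisfying the hypotheses of \cite[Theorem~1.1]{AHS} is centrally $\G$-free. A centrally $\G$-free inclusion is centrally $\G$-free in every representation.
\end{prop}

\begin{proof}
Fix $b,c\in B$ and $g\ne e$. Under the first hypothesis, \cite[Lemma~4.1]{AHS} gives the following. For any finitely many states $\varphi$ of $B\cp$, there are mutually orthogonal positive contractions $p_1,\dots,p_N\in A$ for which $\varphi(z^*z)$ is as small as we wish, both for $z=\sum p_lbp_l-b$ and for $z=\sum p_lc\lambda_gp_l$. Since $|\varphi(z)|^2\le\varphi(z^*z)$ and the states span the dual, $(b,0)$ lies in the weak closure of
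\[
\{(\xi^*b\xi,\ \xi^*c\,\alpha_g(\xi)\lambda_g):\xi\in\ell^2(A)_1\}.
\]
This set is convex, as one sees by interlacing $t^{1/2}\xi$ and $(1-t)^{1/2}\eta$. Hence $(b,0)$ lies in its norm closure, which proves the first assertion.

For $\xi,\eta\in\ell^2(A)_1$, the family $\zeta=(\xi_n\eta_m)_{n,m}$ belongs to $\ell^2(A)_1$ and satisfies
\[
\zeta^*c\,\alpha_g(\zeta)=\eta^*\bigl(\xi^*c\,\alpha_g(\xi)\bigr)\alpha_g(\eta)\qquad(c\in B,\ g\in\G).
\]
So, as in \cite{Suz}, repeated use of central $\G$-freeness makes $\zeta^*c\,\alpha_g(\zeta)$ small for finitely many given pairs $(c,g)$ with $g\neq e$, while $\zeta^*b\zeta$ stays close to $b$. This gives a net as in Definition~\ref{def:local}, with convergence in norm.
\end{proof}

Definition~\ref{def:local} can be verified one group element at a time.

\begin{lemma}\label{lem:one}
Let $\Pi$ be a representation of $B\cp$ on $H$, and let $\rho=\Pi|_B$. Suppose that for each $g\neq e$ there is a net $(\xi_i)$ in $\ell^2(A)_1$ such that $\rho(\xi_i^*\alpha_g(\xi_i))\to0$ and $\rho(\xi_i^*b\xi_i)\to\rho(b)$ weakly for all $b\in B$. Then the inclusion is centrally $\G$-free in $\rho$.
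\end{lemma}

\begin{proof}
Let $\mathcal K$ be the point-ultraweak closure of the set of maps $y\mapsto\sum_n\rho(\xi_n)^*y\rho(\xi_n)$ on $\mathcal B(H)$, where $\xi\in\ell^2(A)_1$. These maps are normal and form a semigroup, so the compact set $\mathcal K$ is a semigroup. Its elements are completely positive contractive $\rho(A)'$-bimodule maps. Let $\mathcal K_0$ be the closed subsemigroup of maps fixing $\rho(B)$ pointwise. By a multiplicative domain argument, these are also $\rho(B)$-bimodule maps.

By assumption, for $g\ne e$ there is $\Phi_g\in\mathcal K_0$ with $\Phi_g(u_g)=0$. For any $\Phi\in\mathcal K_0$, the operator $z=\Phi(u_g)u_g^*$ commutes with $\rho(B)$, and therefore $\Phi_g(\Phi(u_g))=z\Phi_g(u_g)=0$. By induction and compactness, some element of $\mathcal K_0$ annihilates $u_g$, and hence $\rho(B)u_g$, for all $g\ne e$. A net approximating this element is as required.
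\end{proof}

\subsection{Discrete branching}
Let $X=\Prim(A)$, with the action $gp=\alpha_g(p)$. We use the following facts from \cite{Gli,Eff}. The topology of $X$ generates a standard Borel structure. For each representation $\rho$ of $A$ on $H$ there is a unique projection-valued measure $P_\rho$ on $X$ such that $P_\rho(\{p:I\not\subseteq p\})$ is the projection onto $\overline{\rho(I)H}$, for every ideal $I$. Its values lie in the center of $\rho(A)''$, and it is compatible with direct integrals. If $\rho$ is a factor representation, then $P_\rho$ is concentrated at $\ker\rho$.

For a representation $\pi$ of $B$ or of $B\cp$, we write $P_\pi$ for $P_{\pi|_A}$ and set
\[
Y_\pi=\{p\in X:P_\pi(\{p\})\neq0\}.
\]
By uniqueness, $u_gP_\Pi(U)u_g^*=P_\Pi(gU)$ for every representation $\Pi$ of $B\cp$.

\begin{definition}\label{def:discrete}
The inclusion $A\subseteq B$ \emph{branches discretely} if for every factor representation $\pi$ of $B$, every $b\in B$ and every $\varepsilon>0$, there is a finite set $F\subseteq X$ with $\|P_\pi(X\setminus F)\pi(b)\|<\varepsilon$.
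\end{definition}

In this case $P_\pi$ is concentrated on the countable set $Y_\pi$. The condition clearly holds if each factor representation of $B$ restricts to a finite sum of factor representations of $A$. It also holds whenever $B$ is liminal. Indeed, we may then assume that $\pi$ is irreducible, so that $\pi(B)$ consists of compact operators. Hence $\pi|_A$ is a direct sum of irreducible representations, $P_\pi$ is atomic, and the compactness of $\pi(b)$ gives the estimate.

\subsection{Borel sets}
We need three facts about standard Borel spaces; see \cite[Sections 14, 17 and 18]{Kec}.
\begin{itemize}
\item Countably many pairwise disjoint analytic sets are contained in pairwise disjoint Borel sets.
\item If $(m_t)_{t\in T}$ is a Borel family of finite measures on $X$, then $\{(t,p):m_t(\{p\})>0\}$ is Borel.
\item (Lusin--Novikov) A Borel subset of $T\times X$ with countable sections over $T$ is a countable disjoint union of graphs of partially defined Borel maps from $T$ to $X$.
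\end{itemize}

\subsection{Factor states}
The following theorem builds on work of Anderson and Bunce \cite{AB}.

\begin{theorem}[Longo \cite{Lon}, Popa \cite{Pop}]\label{thm:LP}
Let $C_0\subseteq C_1$ be a unital inclusion of separable $C^*$-algebras. Every factor state of $C_0$ extends to a factor state of $C_1$. If $C_0$ separates the factor states of $C_1$, then $C_0=C_1$.
\end{theorem}

\section{von Neumann algebraic splitting theorems}\label{sec:vn}

In this section we fix a $C^*$-algebra $C$ with $A\subseteq C\subseteq B\cp$. We first show that membership in $C$ can be tested on pairs of factor representations.

\begin{prop}\label{prop:localglobal}
Let $y\in B\cp$. Suppose that $\Pi(y)\in\Pi(C)''$ whenever $\Pi$ is a direct sum of two factor representations of $B\cp$. Then $y\in C$.
\end{prop}

\begin{proof}
Put $C_1=C^*(C,y)$, and adjoin a common new unit to $C\subseteq C_1\subseteq B\cp$. Let $\varphi_1,\varphi_2$ be factor states of $C_1^+$ which agree on $C^+$. By Theorem~\ref{thm:LP}, it is enough to show that $\varphi_1=\varphi_2$.

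If they vanish on $C$, then they vanish on $C_1$, because $C$ contains an approximate identity for $C_1$. Otherwise, extend them to factor states of $(B\cp)^+$. The GNS representations of the extensions restrict to factor representations $\Pi_1,\Pi_2$ of $B\cp$. With $\Pi=\Pi_1\oplus\Pi_2$, we have $\varphi_1-\varphi_2=\omega\circ\Pi$ on $C_1$ for a normal functional $\omega$. This functional vanishes on $\Pi(C)$, hence on $\Pi(C)''$, and $\Pi(C)''$ contains $\Pi(C_1)$. So $\varphi_1=\varphi_2$.
\end{proof}

The next proposition is Suzuki's averaging argument (see \cite[Lemma~3.1]{Suz24}), carried out in the weak operator topology.

\begin{prop}\label{prop:averaging}
Let $\Pi$ be a representation of $B\cp$ such that the inclusion is centrally $\G$-free in $\Pi|_B$. Then $\Pi(x_g)\in\Pi(C)''$ for all $x\in C$ and $g\in\G$.
\end{prop}

\begin{proof}
Take a net $(\xi_i)$ as in Definition~\ref{def:local} for $b=\E(x\lambda_g^*)$, and put $\Phi_i(y)=\xi_i^*y\,\alpha_g^{-1}(\xi_i)$. These maps are contractions on $B\cp$, they preserve $C$, and
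\[
\Phi_i(c\lambda_h)=\xi_i^*c\,\alpha_{hg^{-1}}(\xi_i)\lambda_h\qquad(c\in B,\ h\in\G).
\]
Thus $\Pi(\Phi_i(x_g))\to\Pi(x_g)$ and $\Pi(\Phi_i(x-x_g))\to0$ weakly.
\end{proof}

We come to the main technical result.

\begin{theorem}\label{thm:discrete}
Assume hypothesis \textup{(2)} of Theorem~\ref{thm:main}, and let $\Pi$ be any representation of $B\cp$. Then $\Pi(x_g)\in\Pi(C)''$ for all $x\in C$ and $g\in\G$.
\end{theorem}

\begin{proof}
Let $H$ be the space of $\Pi$, and put $Q=\Pi(C)''$, $M=\Pi(B)''$ and $P=P_\Pi$. The values of $P$ lie in $Q\cap M$. We suppress $\Pi$ from the notation, so that $x_h=u_hc_h$. Fix finite Borel partitions $\cU_n$ of $X$, each refining the previous one, which together separate points.

By a \emph{variable} we mean a projection-valued measure $U\mapsto[\phi\in U]$ on $X$, acting on $H$, whose total mass need not be $1$. If its values lie in an abelian algebra $L^\infty(\Omega)$ with $\Omega$ standard, this is the same as a partially defined measurable map $\phi$ from $\Omega$ to $X$, modulo null sets. We use brackets for indicator functions of events, with the convention that all variables inside the brackets are defined on the event. For commuting variables $\phi$ and $\psi$,
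\begin{equation}\label{eq:diag}
\sum_{U\in\cU_n}[\phi\in U][\psi\in U]\ \searrow\ [\phi=\psi].
\end{equation}
Let $s$ be the variable given by $[s\in U]=P(U)$.

\medskip\noindent
\emph{Step 1: Cutting along a variable.}
Choose a maximal abelian subalgebra $\cZ$ of $M'$. It gives a decomposition $\Pi|_B=\int_T^\oplus\pi_t\,dt$ over a standard measure space, with $\cZ=L^\infty(T)$. After discarding a null set, $(\pi_t)$ is a Borel field of irreducible representations, and $P(U)=\int^\oplus P_{\pi_t}(U)\,dt$. The set $\{(t,p):p\in Y_{\pi_t}\}$ is Borel and has countable sections. Write it as the disjoint union of the graphs of Borel maps $y_i\colon T_i\to X$, $i\geq1$, where $T_i\subseteq T$. We regard $y_i$ and its translates $hy_i$ as variables with values in $\cZ$.

Put $f_i=[s=y_i]$. Its fiber at $t$ is $P_{\pi_t}(\{y_i(t)\})$ if $t\in T_i$, and is zero otherwise. By discrete branching, the $f_i$ are mutually orthogonal projections with sum $1$. They satisfy $f_iP(U)=f_i[y_i\in U]$. The freeness assumption, applied with $\pi=\sigma=\pi_t$, shows that
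\begin{equation}\label{eq:distinct}
[hy_i=h'y_j]=0\quad\text{unless }(h,i)=(h',j).
\end{equation}
The analytic sets
\[
\{(hy_i(t),y_j(t)):i,j\geq 1,\ t\in T_i\cap T_j\}\subseteq X\times X\qquad(h\in\G)
\]
are pairwise disjoint. Indeed, a point common to the sets for $h$ and $h'$ yields $t,t'\in T$ with $Y_{\pi_t}\cap Y_{\pi_{t'}}\ne\emptyset$ and $Y_{\pi_t}\cap h^{-1}h'Y_{\pi_{t'}}\neq\emptyset$, so that $h=h'$. Enlarge these sets to pairwise disjoint Borel sets $R_h$. Since $\sum_j[s=y_j]=1$, we have
\begin{equation}\label{eq:degree}
[(hy_i,s)\in R_h]=1_{T_i}.
\end{equation}

For a variable $\phi$ commuting with $\cZ$, define contractions on $\mathcal B(H)$ by
\[
\Theta_n^\phi(z)=\sum_{U\in\cU_n}P(U)\,z\,[\phi\in U].
\]
Let $b\in M$ and $h\in\G$. As $b$ commutes with $\cZ$,
\[
f_iu_h^*\Theta^\phi_n(u_hb)=\sum_{U\in\cU_n}f_iP(h^{-1}U)\,b\,[\phi\in U]=f_ib\sum_{U\in\cU_n}[hy_i\in U][\phi\in U].
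\]
By \eqref{eq:diag}, the maps $\Theta_n^\phi$ therefore converge pointwise weakly on the $C^*$-algebra $\overline{\operatorname{span}}\bigcup_hu_hM$. The limit $\Theta^\phi$ is a contraction, and
\begin{equation}\label{eq:cut}
f_iu_h^*\Theta^\phi(u_hb)=f_ib\,[hy_i=\phi].
\end{equation}
If $z$ and the values of $\phi$ lie in $Q$, then so does $\Theta^\phi(z)$.

\medskip\noindent
\emph{Step 2: An abelian subalgebra of $Q$.}
For a Borel set $U\subseteq X$, put
\[
\mu(U)=\Theta^s(x^*P(U)x)\in Q.
\]
By \eqref{eq:distinct} and \eqref{eq:cut}, the map $\Theta^s$ vanishes on $u_hM$ for $h\neq e$, and $\Theta^s(b)=\sum_jf_jbf_j$ for $b\in M$. It follows that
\[
\mu(U)=\sum_{h,j}f_jc_h^*P(h^{-1}U)c_hf_j .
\]
Indeed, this identity is clear for finite Fourier sums, and both sides are norm continuous functions of $x\in B\cp$. Substituting $P(h^{-1}U)=\sum_i[hy_i\in U]f_i$, we get
\begin{equation}\label{eq:mu}
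\mu(U)=\sum_{h,i}[hy_i\in U]\,a_{h,i},\qquad\text{where }a_{h,i}=\sum_jf_jc_h^*f_ic_hf_j\geq0 .
\end{equation}
Each $a_{h,i}$ is supported under $1_{T_i}$. It commutes with $\cZ$ and with all $f_j$, and hence with $P$.

Let $Q_0\subseteq Q$ be the von Neumann algebra generated by the values of $P$ and $\mu$, and let $Z_0$ be its center. Then $Q_0$ commutes with $\cZ$, and $P$ takes values in $Z_0$. By \eqref{eq:diag}, \eqref{eq:distinct} and \eqref{eq:mu},
\[
a_{h,i}=\lim_n\sum_{U\in\cU_n}[hy_i\in U]\,\mu(U)
\]
strongly. Thus $a_{h,i}$ commutes with the abelian von Neumann algebra $\cZ\vee Z_0$.

Fix a faithful normal state $\omega$ on $\mathcal B(H)$. Write $\cZ\vee Z_0=L^\infty(\Omega)$ and $Z_0=L^\infty(W)$, where $\Omega$ and $W$ are standard probability spaces with measures given by $\omega$. Let $w\colon\Omega\to W$ be the factor map. Then $s=s_0\circ w$ for a Borel map $s_0\colon W\to X$. Push the measure $S\mapsto\omega(1_Sa_{h,i})$ on $\Omega$ forward under $(w,hy_i)$, and sum over $h$ and $i$. This gives a finite measure $m$ on $W\times X$ with
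\[
m(S\times U)=\omega(1_S\,\mu(U))\qquad(S\subseteq W,\ U\subseteq X).
\]
Disintegrate it as $m=\int_Wm_v\,dv$, where the $m_v$ are finite measures on $X$.

\medskip\noindent
\emph{Step 3: Almost every $m_v$ is purely atomic.}
Choose finite sets $\G_k$ increasing to $\G$. Put $F_k=\G_k\times\{1,\dots,k\}$ and $r_k=\sum_{(h,i)\notin F_k}a_{h,i}$. For $l\le k$, the fibers of $r_k$ satisfy
\[
\|r_k(t)\|\le\Bigl\|\sum_{h\notin\G_l}c_h^*c_h\Bigr\|+\sum_{h\in\G_l}\Bigl\|\Bigl(1-\sum_{i\le k}f_i(t)\Bigr)\pi_t(c_h)\Bigr\|^2 .
\]
Discrete branching thus gives $\|r_k(t)\|\to0$. Fix $\varepsilon>0$. The sets $S_k=\{t:\|r_k(t)\|\le\varepsilon\}$ increase to $T$, up to a null set. For $S\subseteq T$, let $z(S)\in Z_0$ be the central support of the projection $1_S\in Q_0'$; we also view $z(S)$ as a subset of $W$.

Fix $k$ and $n$. For each union $V$ of at most $|F_k|$ cells of $\cU_n$, let
\[
S_V=\{t\in S_k: hy_i(t)\in V\text{ whenever }(h,i)\in F_k\text{ and }t\in T_i\}.
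\]
These finitely many sets cover $S_k$, so $\bigvee_Vz(S_V)=z(S_k)$. By \eqref{eq:mu}, we have $\|1_{S_V}\mu(X\setminus V)\|\le\varepsilon$. Multiplication by $1_{S_V}$ is injective on $Q_0z(S_V)$, and hence also $\|z(S_V)\mu(X\setminus V)\|\le\varepsilon$. Therefore $m_v(X\setminus V)\le\varepsilon$ for almost every $v\in z(S_V)$.

Let $m_v^c$ be the nonatomic part of $m_v$. We have shown that, for almost every $v\in z(S_k)$ and all $n$,
\[
m_v^c(X)\le\varepsilon+|F_k|\max_{U\in\cU_n}m_v^c(U).
\]
The maximum tends to $0$ as $n\to\infty$. Otherwise K\"onig's lemma would give a decreasing sequence of cells whose intersection has positive $m_v^c$-measure and contains at most one point. Since $z(S_k)\nearrow1$ and $\varepsilon$ is arbitrary, $m_v^c=0$ almost everywhere.

The Borel set $G=\{(v,p):m_v(\{p\})>0\}$ thus has countable sections and carries $m$. For $q=[(w,hy_i)\notin G]$ we obtain $\omega(qa_{h,i}q)=0$. Hence $f_ic_hf_jq=0$ for all $j$, and so
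\begin{equation}\label{eq:support}
f_ic_h=f_ic_h\,[(w,hy_i)\in G].
\end{equation}

\medskip\noindent
\emph{Step 4: Recovering $x_g$.}
Write $\{(v,p)\in G:(p,s_0(v))\in R_g\}$ as the disjoint union of the graphs of partially defined Borel maps $\phi_k$, $k\ge 1$. These are variables with values in $Z_0\subseteq Q$. By \eqref{eq:degree},
\[
[hy_i=\phi_k]=0\quad(h\ne g),\qquad\qquad\sum_k[gy_i=\phi_k]=[(w,gy_i)\in G].
\]
By the first identity and \eqref{eq:cut}, $\Theta^{\phi_k}$ vanishes on $u_hM$ for $h\neq g$, and hence on $x-x_g$. Therefore
\[
d_K:=\sum_{k\le K}\Theta^{\phi_k}(x_g)=\sum_{k\le K}\Theta^{\phi_k}(x)\in Q.
\]
The second identity, together with \eqref{eq:cut} and \eqref{eq:support}, gives
\[
f_iu_g^*(x_g-d_K)=f_ic_g\,q_{i,K},\qquad\text{where }q_{i,K}=\sum_{k>K}[gy_i=\phi_k].
\]
The projections $q_{i,K}$ decrease to $0$ as $K\to\infty$, and they commute with $a_{g,i}$ and with all $f_j$. For $\eta\in f_iH$ we get
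\[
(x_g-d_K)^*u_g\eta=q_{i,K}c_g^*\eta\longrightarrow0 .
\]
For $\zeta\in f_jH$ we get
\[
\|(x_g-d_K)\zeta\|^2=\sum_i\|f_ic_gq_{i,K}\zeta\|^2=\sum_i\|q_{i,K}a_{g,i}^{1/2}\zeta\|^2\longrightarrow0
\]
by dominated convergence, since $\sum_i\|a_{g,i}^{1/2}\zeta\|^2=\|c_g\zeta\|^2$.

Thus $d_K\zeta\to x_g\zeta$ and $d_K^*\eta\to x_g^*\eta$ for $\zeta$ and $\eta$ in two dense subspaces of $H$. No bound on $\|d_K\|$ is needed to conclude. For such vectors and any $z\in Q'$,
\[
\langle zx_g\zeta,\eta\rangle=\lim_K\langle zd_K\zeta,\eta\rangle=\lim_K\langle z\zeta,d_K^*\eta\rangle=\langle x_gz\zeta,\eta\rangle .
\]
So $x_g\in Q''=Q$.
\end{proof}

\section{Splitting of Intermediate Algebras}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in C$ and $g\in\G$, and let $\Pi$ be a sum of two factor representations of $B\cp$. We have $\Pi(x_g)\in\Pi(C)''$, by Proposition~\ref{prop:averaging} under hypothesis (1) and by Theorem~\ref{thm:discrete} under hypothesis (2). Proposition~\ref{prop:localglobal} gives $x_g\in C$. (Under (2) the Hahn--Banach theorem would suffice here, since Theorem~\ref{thm:discrete} holds in all representations.)

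Suppose now that $A\cp\subseteq C$. As $A$ contains an approximate identity for $B$, each $\lambda_g$ multiplies $C$ into itself. Hence $B_1=C\cap B$ is invariant, and $\E(x\lambda_g^*)=x_g\lambda_g^*\in B_1$ for all $x\in C$ and $g\in\G$. If $\G$ has the AP, then $C\subseteq B_1\cp$ by Proposition~\ref{prop:AP}. The reverse inclusion is clear.
\end{proof}

\begin{remark}
When $A\cp\subseteq C$, hypothesis (1) can be relaxed on the part of a representation where $A$ and $B$ cannot be told apart. Let $z\in\Pi(A)''$ be an invariant projection which commutes with $\Pi(B)$ and satisfies $z\Pi(B)''=z\Pi(A)''$. Then $z\Pi(x_g)\in\Pi(A\cp)''$ automatically, so central $\G$-freeness is only needed in $(1-z)\Pi|_B$.

This covers Ochi's theorem \cite{Och} for second countable spaces. One takes for $z$ the spectral projection of the set of points of the base which have a single preimage. The action on the complement is free, so for $g\neq e$ the complement has a countable Borel partition into sets $U$ with $gU\cap U=\emptyset$. Kaplansky's density theorem and Lemma~\ref{lem:one} then apply.
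\end{remark}

\section{Examples}\label{sec:examples}

The simplest case of hypothesis (2) is the one in which each $Y_\pi$ is a single point.

\begin{cor}\label{cor:factorial}
Suppose that $\G$ has the AP, that it acts freely on $\Prim(A)$, and that every factor representation of $B$ restricts to a factor representation of $A$. Then every intermediate $C^*$-algebra of $A\cp\subseteq B\cp$ splits.
\end{cor}

The assumption on restrictions holds if $A$ is central in $B$. It also holds if $B=A\otimes D$ with $D$ unital, for any action that leaves $A\otimes1$ invariant. In particular, \cite[Corollary~5.5]{AHS} holds for every separable type I algebra $A$ and every countable group with the AP. There it was assumed that $\G$ is finite or that $A$ has generalized continuous trace.

As soon as the sets $Y_\pi$ have two points, hypothesis (2) covers inclusions that are not centrally $\G$-free, even with simple crossed products.

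\begin{example}\label{ex:rotation}
Let $\theta$ be irrational. Embed $A=C(\bR/\bZ)$ in $B=C(\bR/\bZ,M_2)$ by
\[
a\longmapsto\Bigl(z\mapsto\begin{pmatrix}a(z)&0\\0&a(z+\theta)\end{pmatrix}\Bigr),
\]
and let $\G=\bZ$ act by $\alpha_1(b)(z)=b(z-3\theta)$. Evaluation at $z$ has atoms $\{z,z+\theta\}$. If this set meets $\{z',z'+\theta\}+3n\theta$, then $3n\theta\in z-z'+\{0,\pm\theta\}$ in $\bR/\bZ$, which happens for at most one $n$. So hypothesis (2) holds, and all intermediate algebras split.

The inclusion is not even locally centrally $\G$-free. The algebra $B\cp$ consists of the $2\times 2$ matrices over an irrational rotation algebra, so its trace gives a factor representation. Suppose that $(\xi_i)$ is a net as in Definition~\ref{def:local}, for this representation and for the constant matrix unit $b=e_{12}$. View $\xi_i$ as a vector of norm at most $1$ in $L^2(\bR/\bZ,\ell^2)$, and let $V$ be the unitary given by $(V\xi)(z)=\xi(z+\theta)$. Integrating the $(1,2)$ entry of $\xi_i^*b\xi_i$ gives $\langle V\xi_i,\xi_i\rangle\to1$. Hence $\|\xi_i\|\to1$ and $\|V\xi_i-\xi_i\|\to0$, so that $\langle V^{-3}\xi_i,\xi_i\rangle\to1$. But $\langle V^{-3}\xi_i,\xi_i\rangle$ is the integral of the $(1,1)$ entry of $\xi_i^*\alpha_1(\xi_i)$, which must tend to $0$.
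\end{example}

\section{Relative Freeness}\label{sec:relative}

\begin{definition}
The action is \emph{relatively free} on $A\subseteq B$ if condition (i) of Theorem~\ref{thm:iff} holds.
\end{definition}

When $A=B$, this means that $\G$ acts freely on $\hat A$. Throughout this section, $D$ denotes a separable unital $\G$-$C^*$-algebra. The first two lemmas derive the hypotheses of Theorem~\ref{thm:main} from relative freeness.

\begin{lemma}\label{lem:a}
Suppose that $A$ is of type I, that $A\subseteq B$ branches discretely, and that the action is relatively free. Then $A\subseteq B\otimes D$ satisfies hypothesis \textup{(2)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For a factor representation $\pi$ of $B$, the restriction $\pi|_A$ is a direct sum of multiples of the irreducible representations whose kernels lie in $Y_\pi$. Since $Y_{\sigma\circ\alpha_g}=g^{-1}Y_\sigma$, relative freeness says that $Y_\pi\cap gY_\sigma\ne\emptyset$ for at most one $g$, whenever $\pi$ and $\sigma$ are irreducible.

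The same then holds for factor representations. Indeed, if $\pi$ is a factor representation and $p,p'\in Y_\pi$, then $P_\pi(\{p\})\pi(b)P_\pi(\{p'\})\neq0$ for some $b\in B$. Decomposing $\pi$ as a direct integral of irreducible representations, we find an irreducible $\pi'$ with $p,p'\in Y_{\pi'}$.

Finally, a factor representation of $B\otimes D$ restricts to a factor representation of $B$. This transfers both discrete branching and the condition on atoms to $A\subseteq B\otimes D$.
\end{proof}

\begin{lemma}\label{lem:b}
Suppose that $B$ is of type I, that $\G$ is finite, and that the action is relatively free. Then $A\subseteq B\otimes D$ is locally centrally $\G$-free.
\end{lemma}

\begin{proof}
Let $\Pi_1,\Pi_2$ be factor representations of $(B\otimes D)\cp$, and let $\Pi=\Pi_1\oplus\Pi_2$. An invariant element of the center of $\Pi_k(B)''$ is central in the factor generated by $\Pi_k$. So $\G$ acts ergodically on this center. As $\G$ is finite, the center is finite dimensional and its minimal projections form one orbit. Hence $\Pi_k|_B$ is quasi-equivalent to $\bigoplus_g\pi_k\circ\alpha_g$ for some irreducible $\pi_k$.

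By relative freeness, after replacing $\pi_2$ with a translate, we may assume that $\pi_k|_A$ and $(\pi_l\circ\alpha_g)|_A$ are disjoint for all $k,l\in\{1,2\}$ and all $g\neq e$. The representations $\tau_g=(\pi_1\oplus\pi_2)\circ\alpha_g^{-1}$ then have pairwise disjoint restrictions to $A$. Let $p_g$ be the central projection of $\Pi(B)''$ corresponding to $\tau_g$. These projections are mutually orthogonal, have sum $1$, commute with $\Pi(B\otimes D)$, and satisfy $u_hp_gu_h^*=p_{hg}$. By disjointness on $A$, they belong to $\Pi(A)''$.

By Kaplansky's density theorem, the column $(p_g)_{g\in\G}$ is a strong$^*$ limit of columns $\Pi(\xi_i)$ with $\xi_i\in\ell^2(A)_1$. For $c\in B\otimes D$ and $h\in\G$ we get
\[
\Pi(\xi_i^*c\,\alpha_h(\xi_i))\longrightarrow\sum_gp_g\Pi(c)p_{hg}.
\]
The limit is $\Pi(c)$ if $h=e$, and is $0$ otherwise.
\end{proof}

For the converse we adjoin functions on a discrete orbit, as in the commutative construction of \cite[Proposition~2.6]{Suz}.

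\begin{lemma}\label{lem:converse}
Assume \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:iff}, and suppose that the action is not relatively free. Let $D$ be the unitization of $c_0(\G,M_2\oplus M_2)$, with the left translation action. Then there is $x\in(B\otimes D)\cp$ such that $\E(x)\notin C^*(A\cp,x)$.
\end{lemma}

\begin{proof}
Take $\pi$ and $\sigma$ violating relative freeness. After replacing $\sigma$ with a translate, we find $g\ne e$ and unit vectors $\eta_1,\eta_2\in H_\pi$ and $\eta_1',\eta_2'\in H_\sigma$ such that, for all $a\in A$,
\begin{equation}\label{eq:states}
\langle\pi(a)\eta_1,\eta_1\rangle=\langle\sigma(a)\eta_1',\eta_1'\rangle,\qquad
\langle\pi(a)\eta_2,\eta_2\rangle=\langle\sigma(\alpha_g(a))\eta_2',\eta_2'\rangle .
\end{equation}
In case (a), we choose each of these vectors in a subspace on which $A$ acts irreducibly.

We claim that there is $c\in B$ such that, for all $a\in A$,
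\begin{equation}\label{eq:link}
\pi(c)\pi(a)\eta_2=\langle\pi(a)\eta_2,\eta_2\rangle\eta_1,\qquad
\pi(c)^*\pi(a)\eta_1=\langle\pi(a)\eta_1,\eta_1\rangle\eta_2 .
\end{equation}
In case (b), $\pi(B)$ contains the compact operators, and we take $\pi(c)=\langle\,\cdot\,,\eta_2\rangle\eta_1$. In case (a), since $A$ is of type I, there are self-adjoint elements $a_k\in A$ which act on $\overline{\pi(A)\eta_k}$ as the projection onto $\bC\eta_k$. Kadison's transitivity theorem gives $b\in B$ with $\pi(b)\eta_2=\eta_1$ and $\pi(b)^*\eta_1=\eta_2$. Then $c=a_1ba_2$ satisfies \eqref{eq:link}. Choose $c'\in B$ in the same way for $\sigma$, $\eta_1'$ and $\eta_2'$.

Let $d_1,d_2\in D$ be supported at $e\in\G$, with values $(e_{12},0)$ and $(0,e_{12})$ respectively, and put
\[
x=c\otimes d_1+(c'\otimes d_2)\lambda_g .
\]
Let $\epsilon_1,\epsilon_2\colon D\to M_2$ be the two components of evaluation at $e$. Let $\Pi$ and $\Sigma$ be the regular representations induced from $\pi\otimes\epsilon_1$ and $\sigma\otimes\epsilon_2$. They act on $\ell^2(\G)\otimes H_\pi\otimes\bC^2$ and $\ell^2(\G)\otimes H_\sigma\otimes\bC^2$. If $E_{h,h'}$ denote the matrix units on $\ell^2(\G)$, then
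\[
\Pi(x)=E_{e,e}\otimes\pi(c)\otimes e_{12},\qquad\Sigma(x)=E_{e,g^{-1}}\otimes\sigma(c')\otimes e_{12}.
\]
With $v_1,v_2$ the standard basis of $\bC^2$, set
\[
\zeta_k=\delta_e\otimes\eta_k\otimes v_k\quad(k=1,2),\qquad\zeta_1'=\delta_e\otimes\eta_1'\otimes v_1,\qquad\zeta_2'=\delta_{g^{-1}}\otimes\eta_2'\otimes v_2 .
\]
Let $L$ be the sum of the two orthogonal cyclic subspaces for $A\cp$ generated by $\zeta_1$ and $\zeta_2$. Define $L'$ likewise from $\zeta_1'$ and $\zeta_2'$. By \eqref{eq:states}, the vectors $\zeta_k$ and $\zeta_k'$ define the same state of $A\cp$. So there is a unitary $V\colon L\to L'$ which intertwines the two actions of $A\cp$ and sends $\zeta_k$ to $\zeta_k'$.

By \eqref{eq:link}, the operators $\Pi(x)$ and $\Pi(x)^*$ act on $L$ as $\langle\,\cdot\,,\zeta_2\rangle\zeta_1$ and $\langle\,\cdot\,,\zeta_1\rangle\zeta_2$. The corresponding statement holds for $\Sigma(x)$ on $L'$. Hence $L$ and $L'$ are invariant under $C^*(A\cp,x)$, and $V$ intertwines the two actions of this algebra. However, $\E(x)=c\otimes d_1$ satisfies $\Pi(\E(x))\zeta_2=\zeta_1$ and $\Sigma(\E(x))=0$. Thus $\E(x)\notin C^*(A\cp,x)$.
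\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lemmas~\ref{lem:a} and~\ref{lem:b}, together with Theorem~\ref{thm:main}, show that (i) implies (ii). An algebra that splits is invariant under $\E$, so Lemma~\ref{lem:converse} shows that (ii) implies (i).
\end{proof}

\begin{remark}
Pairs of factor representations cannot be replaced by single ones in Definition~\ref{def:local}. Embed $A=C(\bZ_4)$ in $B=C(\bZ_4,M_2)$ as in Example~\ref{ex:rotation}, with $\theta=1$, and let $\G=\bZ_2$ act by translation by $2$. Each set $\{z,z+1\}$ is disjoint from its translate. So the proof of Lemma~\ref{lem:b} shows that $A\subseteq B\otimes D$ is centrally $\G$-free in the restriction of every single factor representation of the crossed product. But $\{0,1\}$ meets both $\{1,2\}$ and its translate $\{3,0\}$. By Lemma~\ref{lem:converse}, splitting fails for a suitable $D$.
\end{remark}

Our last example has two parts. The first shows that finiteness of $\G$ cannot be dropped in case (b) of Theorem~\ref{thm:iff}, nor discrete branching in case (a). The second shows that Theorem~\ref{thm:main} does not extend to bimodules.

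\begin{example}\label{ex:circle}
Let $G=\bR^2/\bZ^2$, and let $\nu$ be normalized arc length on the circle of radius $1/8$ about $0$. Let $K$ be the algebra of compact operators on $L^2(\nu)$. Embed $A=C(G)$ in $C(G,\mathcal B(L^2(\nu)))$ by letting $a$ act at the point $z$ as multiplication by $t\mapsto a(z+t)$. Put
\[
J=C(G,K),\qquad B=A+J .
\]
Since $\nu$ has no atoms, $A\cap J=0$. The algebra $B$ is of type I, and its irreducible representations are the evaluations at points of $G$ and the characters of $B/J\cong A$. The group $G$ acts on $A\subseteq B$ by translation, and it acts freely on $\hat B$. Distinct translates of $\nu$ are mutually singular, so inequivalent irreducible representations of $B$ have disjoint restrictions to $A$. Hence, for every $\theta\in G$, the action of the subgroup $\G$ generated by $\theta$ is relatively free.

The crossed product $B\cp$ is the topological direct sum of $A\cp$ and $J\cp$. Since $\G$ is amenable, it has a representation $\Pi$ on $L^2(G)\otimes L^2(\nu)$ in which $B$ acts fiberwise and $\G$ translates the first variable. Let $\chi_m$, $m\in\bZ^2$, be the characters of $G$. Let $q$ be the projection onto the closed span of the orthonormal vectors $\chi_m\otimes\chi_m$. Its range consists of the functions of $z+t$, so $q$ commutes with $\Pi(A\cp)$.

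\smallskip
(1) \emph{If $\theta$ generates a dense subgroup of $G$, so that $\G\cong\bZ$, then some intermediate algebra does not split.}
The points $s_m=\overline{\chi_m(\theta)}$ of the unit circle $S^1$ are distinct. The Fourier coefficients of $\nu$ are the Bessel values $J_0(\pi|m|/4)$, which tend to $0$. Hence $\chi_m\to0$ weakly in $L^2(\nu)$, and we obtain a bounded operator
\[
\Lambda\colon C(S^1,L^2(\nu))\to c_0(\bZ^2),\qquad\Lambda(h)=\bigl(\langle h(s_m),\chi_m\rangle\bigr)_m .
\]
As the $s_m$ are distinct, $\Lambda^*$ is isometric, so $\Lambda$ is surjective. If $\Lambda$ were injective, then $\Lambda^*$ would be surjective. This is impossible, because the functionals in its range are given by measures concentrated on the countable set $\{s_m\}$. So there is a nonzero $h\in\ker\Lambda$.

The constant functions in $J$ give a subalgebra $K\cp\cong C(S^1,K)$ of $J\cp$, and $\Pi(y)(\chi_m\otimes v)=\chi_m\otimes y(s_m)v$ for $y$ in this subalgebra. The positive element given by $y(s)=\langle\,\cdot\,,h(s)\rangle h(s)$ therefore belongs to
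\[
L=\{x\in J\cp:\Pi(x)q=0=q\Pi(x)\}.
\]
This is a $C^*$-algebra and an $A\cp$-bimodule, so $C=A\cp+L$ is an intermediate $C^*$-algebra, and $C\cap(J\cp)=L$. Now $\E(y)=\int y(s)\,ds$ is a nonzero element of $K$. It cannot annihilate all $\chi_m$, since these span a dense subspace of $L^2(\nu)$. Hence $\E(y)\notin C$, and $C$ does not split.

\smallskip
(2) \emph{If $\theta=(1/3,0)$, so that $\G\cong\bZ_3$, then all intermediate algebras split, but some closed self-adjoint $A\cp$-bimodule containing $A\cp$ is not invariant under $\E$.}
The inclusion is locally centrally $\G$-free by Lemma~\ref{lem:b}, which gives the first claim. For the second, consider the bimodule
\[
\mathcal V=A\cp+\{x\in J\cp:q\Pi(x)q=0\}.
\]
Let $\kappa$ be the image of $\nu\times\nu$ under $(t,t')\mapsto t'-t$. This map is a local diffeomorphism off a null set, and $\kappa$ is equivalent to Lebesgue measure on the disc of radius $1/4$ about $0$. That disc overlaps its translate by $-\theta$. Thus the measure $\kappa_0=\min(\kappa,\kappa*\delta_{-\theta})$ is nonzero, and there are bounded Borel functions $f,f'$ with
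\[
\kappa_0=f\kappa=(f'\kappa)*\delta_{-\theta}.
\]
Let $k,k'\in K\subseteq J$ be the integral operators with kernels $f(t'-t)$ and $f'(t'-t)$. Both $q\Pi(k)q$ and $q\Pi(k'\lambda_\theta)q$ are diagonal in the basis $(\chi_m\otimes\chi_m)$, with entries
\[
\int f\chi_m\,d\kappa=\int\chi_m\,d\kappa_0=\overline{\chi_m(\theta)}\int f'\chi_m\,d\kappa .
\]
So $x=k-k'\lambda_\theta$ lies in $\mathcal V$, whereas $\E(x)=k$ does not. In particular, this inclusion is not centrally $\G$-free. It does not branch discretely either, since $\nu$ has no atoms.
\end{example}

\begin{thebibliography}{99}

\bibitem{A21} T. Amrutam, \emph{On intermediate subalgebras of $C^*$-simple group actions}, Int. Math. Res. Not. (2021), 16193--16204.

\bibitem{AHS} T. Amrutam, I. Hirshberg and A. Seth, \emph{Freeness conditions for intermediate $C^*$-algebras of crossed products}, arXiv:2311.01524.

\bibitem{AKP} T. Amrutam, M. Klisse and M. Pagliero, \emph{Inner $C^*$-selfless groups}, arXiv:2610.40198.

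\bibitem{AL} T. Amrutam and C. Liu, \emph{Rigidity of generalized Furstenberg boundaries and applications to intermediate crossed products}, arXiv:2601.03952.

\bibitem{AB} J. Anderson and J. W. Bunce, \emph{Stone--Weierstrass theorems for separable $C^*$-algebras}, J. Operator Theory \textbf{6} (1981), 363--374.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Eff} E. G. Effros, \emph{A decomposition theory for representations of $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{107} (1963), 83--106.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{Gli} J. Glimm, \emph{Families of induced representations}, Pacific J. Math. \textbf{12} (1962), 885--911.

\bibitem{HK} U. Haagerup and J. Kraus, \emph{Approximation properties for group $C^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{344} (1994), 667--699.

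\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KU} M. Kennedy and D. Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem{Lon} R. Longo, \emph{Solution of the factorial Stone--Weierstrass conjecture. An application of the theory of standard split $W^*$-inclusions}, Invent. Math. \textbf{76} (1984), 145--155.

\bibitem{Och} R. Ochi, \emph{A remark on the freeness condition of Suzuki's correspondence theorem for intermediate $C^*$-algebras}, Hokkaido Math. J. \textbf{50} (2021), 247--262.

\bibitem{Pop} S. Popa, \emph{Semiregular maximal abelian $*$-subalgebras and the solution to the factor state Stone--Weierstrass problem}, Invent. Math. \textbf{76} (1984), 157--161.

\bibitem{Suz17} Y. Suzuki, \emph{Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras}, Amer. J. Math. \textbf{139} (2017), 681--705.

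\bibitem{Suz} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020), 1273--1297.

\bibitem{Suz24} Y. Suzuki, \emph{Crossed product splitting of intermediate operator algebras via $2$-cocycles}, arXiv:2406.00304.

\end{thebibliography}

\end{document}
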